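\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Third order dispersive equations]
{An elementary proof of local existence for\\
third order dispersive equations of deep water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chihara's existence and uniqueness theorem for
third order semilinear dispersive equations in the plane, a class which
contains the Dysthe equation. The derivative lost in the nonlinearity is
recovered by the Plancherel formula, the Schwarz inequality and a change of
variable on the real line. The solution is then obtained by contraction,
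and the Sobolev index may be taken to be $s>5/2$ instead of $s>3$.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:1}
This note is concerned with the initial value problem
\begin{alignat}{2}
\p_tu+p(\p)u&=\sum_{j=0}^3a_jf_j(u)
&\quad\text{in}\quad&\R^{1+2},
\label{equation:pde}\\
u(0,x)&=u_0(x)
&\quad\text{in}\quad&\R^2,
\label{equation:data}
\end{alignat}
for a complex-valued function $u(t,x)$. Here $\p=(\p_1,\p_2)$ is the
gradient in $x$, the $a_j$ are arbitrary complex constants, and $p$ is a
polynomial of degree three such that $p(i\xi)\in i\R$ for $\xi\in\R^2$.
With $R_1=\p_1(-\Delta)^{-1/2}$, the nonlinear terms are
$$
f_0(u)=uR_1\p_1\abs{u}^2,\quad
f_1(u)=\abs{u}^2\p_1u,\quad
f_2(u)=u^2\p_1\bar u,\quad
f_3(u)=\abs{u}^2u.
$$

The deep water models of Dysthe \cite{dysthe} and Hogan \cite{hogan} have
this form. The difficulty is that the nonlinearity loses one derivative,
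which integration by parts does not recover in general. De Bouard
\cite{debouard} solved the problem for analytic data. Chihara
\cite{chihara} solved it in the Sobolev spaces of order $s>3$, assuming
that the cubic part $p_0$ of $p$ satisfies the nontrapping condition
\begin{equation}
\nabla p_0(\xi)\ne0\quad\text{for}\quad\xi\in\R^2\setminus\{0\}.
\label{equation:nontrapping}
\end{equation}
His proof uses parabolic regularization, a pseudodifferential gauge
transform whose nonsmooth symbol depends on the solution, the sharp
G{\aa}rding inequality for systems, and a compactness argument.

Later work lowered the regularity. Koch and Saut \cite{ks} reached the
level $s=3/2$ for a large class of third order equations, using local
smoothing estimates and a partition of physical space into cubes; see the
accounts in \cite{gks,mps}. For the Dysthe equation, Grande, Kurianski and
Staffilani \cite{gks} reached $s>1$ by Strichartz, smoothing and maximal
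function estimates. For the same equation, Mosincat, Pilod and Saut
\cite{mps} reached $s>0$, and $s=0$ for small data, by linear and bilinear
Strichartz estimates in $X^{s,b}$ and $U^2$--$V^2$ spaces.

Our purpose is to prove Chihara's theorem in full without these tools.
We write $\jp{\xi}=(1+\abs{\xi}^2)^{1/2}$ and
$\hat u(\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}u(x)\,dx$. The norm of
$H^s=H^s(\R^2)$ is $\norm{u}_s=\norm{\jp{\xi}^s\hat u}_{L^2}$, with the
value $+\infty$ if $u\notin H^s$. Constants $C$ depend only on the Sobolev
indices, $p$ and the $a_j$. Solutions are understood in the sense of
distributions.

\begin{theorem}
\label{theorem:main}
Let \eqref{equation:nontrapping} hold, let $s>5/2$, and let $u_0\in H^s$.
For some $T>0$, which depends on $u_0$ only through $\norm{u_0}_s$, the
problem \eqref{equation:pde}--\eqref{equation:data} has exactly one
solution in $C([-T,T];H^s)$.
\end{theorem}

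The case $s>3$ is \cite[Theorem~1]{chihara}. As there, uniqueness holds in
the whole of $C([-T,T];H^s)$, with no auxiliary condition.

The proof rests on one fact: on free solutions with data in $H^s$, the
nonlinearity takes values in $H^s$ and is locally square-integrable in
time. The techniques are known ones. Deducing local existence from such an
estimate by Duhamel's formula is the scheme of Klainerman and Machedon
\cite{km} for wave equations. Reducing a multilinear estimate to a
positive integral by the Schwarz inequality, and then taking the phase as
a variable of integration, is the method of Kenig, Ponce and Vega
\cite{kpv}; see also Tao \cite{tao} and, for a version in the spatial
frequencies alone, Correia, Oliveira and Silva \cite{cos}. The gain comes
from the difference of two group velocities, as in the bilinear estimates
of Bourgain \cite{bourgain} and of \cite{mps}, which is the closest work
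on \eqref{equation:pde}. Proving uniqueness by placing an arbitrary
solution in an auxiliary space of lower regularity is an idea of Zhou
\cite{zhou}.

What we add is the observation that the pointwise inequality
\eqref{equation:key} below controls all frequency interactions at once,
for every $p$ satisfying \eqref{equation:nontrapping}. Hence no dyadic or
spatial decomposition and no linear dispersive estimate is needed. Only
the size of the symbol of the nonlinearity enters, so the Riesz transform
and fractional values of $s$ require no extra work. Beyond basic analysis
we use only the Sobolev product rule
\begin{equation}
\norm{uv}_r\leqslant C\norm{u}_s\norm{v}_r
\qquad(s>1,\ 0\leqslant r\leqslant s).
\label{equation:product}
\end{equation}

Section~\ref{section:2} contains the estimate for free solutions.
Section~\ref{section:3} extends it to solutions of the inhomogeneous
linear equation, and Section~\ref{section:4} deduces
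Theorem~\ref{theorem:main}. Condition \eqref{equation:nontrapping} is
assumed throughout.

\section{A trilinear estimate for free solutions}
\label{section:2}
This section shows how the free evolution $S(t)=e^{-tp(\p)}$, which is
unitary on every $H^s$, recovers the lost derivative. The right hand side
of \eqref{equation:pde} is $N(u,u,u)$, where
$$
N(u,v,w)=a_0uR_1\p_1(\bar vw)+a_1u\bar v\,\p_1w
+a_2u(\p_1\bar v)w+a_3u\bar vw.
$$
The map $N$ is trilinear over $\R$, and \eqref{equation:product} gives
\begin{equation}
\norm{N(u,v,w)}_{s-1}\leqslant C\norm{u}_s\norm{v}_s\norm{w}_s
\qquad(s>1).
\label{equation:loss}
\end{equation}

\begin{lemma}
\label{theorem:free}
If $s>3/2$ and $\phi_1,\phi_2,\phi_3\in H^s$, then
$$
\int_{\R}e^{-2\abs{t}}
\norm{N(S(t)\phi_1,S(t)\phi_2,S(t)\phi_3)}_s^2\,dt
\leqslant C\prod_{j=1}^3\norm{\phi_j}_s^2.
$$
\end{lemma}

We reduce this to a bound for a positive integral. Put
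$$
\omega_1(\xi)=\omega_3(\xi)=ip(i\xi),\qquad
\omega_2(\xi)=-\omega_1(-\xi).
$$
The Fourier transforms of $S(t)\phi$ and $\overline{S(t)\phi}$ are then
$e^{it\omega_1}\hat\phi$ and $e^{it\omega_2}\hat{\bar\phi}$. Each
$\omega_j$ is a real polynomial with cubic part $p_0$, so
$\abs{\nabla\omega_j(\xi)-\nabla p_0(\xi)}\leqslant C\jp{\xi}$. By
\eqref{equation:nontrapping} and homogeneity, $\abs{\nabla p_0(\xi)}$ is
comparable to $\abs{\xi}^2$. Hence
\begin{equation}
C^{-1}\jp{\xi}^2\leqslant1+\abs{\nabla\omega_j(\xi)}\leqslant C\jp{\xi}^2
\qquad(j=1,2,3).
\label{equation:velocity}
\end{equation}
For $\xi\in\R^2$, let
$$
\Gamma_\xi=\{(\alpha,\beta,\gamma)\in(\R^2)^3:\alpha+\beta+\gamma=\xi\},
$$
with the measure
$d\sigma=d\beta\,d\gamma=d\alpha\,d\gamma=d\alpha\,d\beta$. Finally, put
\begin{gather*}
\Phi=\omega_1(\alpha)+\omega_2(\beta)+\omega_3(\gamma),\qquad
K(\tau)=\frac{1}{1+\tau^2},\\
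\Lambda=\max\{\jp{\alpha},\jp{\beta},\jp{\gamma}\},\qquad
W=\frac{\Lambda^{s+1}}{\jp{\alpha}^s\jp{\beta}^s\jp{\gamma}^s}.
\end{gather*}

\begin{lemma}
\label{theorem:integral}
If $s>3/2$, then for all $\tau\in\R$ and $\xi\in\R^2$,
$$
\int_{\Gamma_\xi}K(\tau-\Phi)W^2\,d\sigma\leqslant C.
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{theorem:integral}]
We use only that the $\omega_j$ are real cubic polynomials satisfying
\eqref{equation:velocity}. By symmetry, it therefore suffices to integrate
over the region $\abs{\alpha}\geqslant\abs{\beta}\geqslant\abs{\gamma}$,
where $W^2=\jp{\alpha}^2\jp{\beta}^{-2s}\jp{\gamma}^{-2s}$.

Take $(\beta,\gamma)$ as coordinates, so that $\alpha=\xi-\beta-\gamma$
and $\nabla_\gamma\Phi=\nabla\omega_3(\gamma)-\nabla\omega_1(\alpha)$.
By \eqref{equation:velocity} and
$\jp{\gamma}^2\leqslant\jp{\beta}\jp{\gamma}$, we have in this region
\begin{equation}
\jp{\alpha}^2\leqslant
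C\bigl(\abs{\nabla_\gamma\Phi}+\jp{\beta}\jp{\gamma}\bigr).
\label{equation:key}
\end{equation}
Writing $\gamma=(\gamma_1,\gamma_2)$, we obtain
\begin{equation}
W^2\leqslant C\left(
\frac{\abs{\p_{\gamma_1}\Phi}}{\jp{\beta}^{2s}\jp{\gamma_2}^{2s}}
+\frac{\abs{\p_{\gamma_2}\Phi}}{\jp{\beta}^{2s}\jp{\gamma_1}^{2s}}
+\frac{1}{\jp{\beta}^{2s-1}\jp{\gamma}^{2s-1}}\right).
\label{equation:three}
\end{equation}
We multiply the right hand side by $K(\tau-\Phi)$ and integrate over all
$(\beta,\gamma)\in\R^4$. As a function of $\gamma_k$ alone, $\Phi$ is a
polynomial of degree at most three, so $\R$ splits into at most three
intervals on which it is monotone. Substituting $y=\Phi$ on each of them
gives
$$
\int_{\R}K(\tau-\Phi)\abs{\p_{\gamma_k}\Phi}\,d\gamma_k
\leqslant3\int_{\R}K(\tau-y)\,dy=3\pi\qquad(k=1,2).
$$
Thus each of the first two terms in \eqref{equation:three} contributes at
most
$$
3\pi\int_{\R^2}\jp{\beta}^{-2s}d\beta\int_{\R}\jp{y}^{-2s}dy.
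$$
Since $K\leqslant1$, the third contributes at most
$(\int_{\R^2}\jp{\beta}^{1-2s}d\beta)^2$. These integrals are finite
because $2s-1>2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{theorem:free}]
By the convolution theorem, the quantity to be estimated is
$\iint\abs{h(t,\xi)}^2\,dt\,d\xi$, where
\begin{gather*}
h(t,\xi)=\int_{\Gamma_\xi}e^{-\abs{t}+it\Phi}A\,d\sigma,\qquad
A=\frac{\jp{\xi}^s\,m}{(2\pi)^2}\,
\hat\phi_1(\alpha)\hat{\bar\phi}_2(\beta)\hat\phi_3(\gamma),\\
m=-a_0\frac{(\beta_1+\gamma_1)^2}{\abs{\beta+\gamma}}
+ia_1\gamma_1+ia_2\beta_1+a_3.
\end{gather*}
Since $\abs{m}\leqslant C\Lambda$ and $\jp{\xi}\leqslant3\Lambda$, we have
$$
\abs{A}\leqslant CWG,\qquad
G=\jp{\alpha}^s\jp{\beta}^s\jp{\gamma}^s\,
\abs{\hat\phi_1(\alpha)\hat\phi_2(-\beta)\hat\phi_3(\gamma)}.
$$
Also $A\in L^1(\Gamma_\xi)$ for each $\xi$, because
$\Lambda\leqslant\jp{\alpha}+\jp{\beta}+\jp{\gamma}$,
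$\jp{\cdot}\hat\phi_j\in L^2$, $\hat\phi_j\in L^1$, and a convolution of
type $L^2*L^2*L^1$ is bounded. Fubini's theorem therefore gives
$$
\int_{\R}e^{-it\tau}h(t,\xi)\,dt
=2\int_{\Gamma_\xi}K(\tau-\Phi)A\,d\sigma.
$$
By the Plancherel formula in $t$, the Schwarz inequality and
Lemma~\ref{theorem:integral},
\begin{align*}
\int_{\R}\abs{h(t,\xi)}^2dt
&\leqslant C\int_{\R}
\Bigl(\int_{\Gamma_\xi}K(\tau-\Phi)W^2\,d\sigma\Bigr)
\Bigl(\int_{\Gamma_\xi}K(\tau-\Phi)G^2\,d\sigma\Bigr)d\tau\\
&\leqslant C\int_{\Gamma_\xi}
\Bigl(\int_{\R}K(\tau-\Phi)\,d\tau\Bigr)G^2\,d\sigma
=C\pi\int_{\Gamma_\xi}G^2\,d\sigma.
\end{align*}
Integration in $\xi$ finishes the proof, since
$\int_{\R^2}\int_{\Gamma_\xi}G^2\,d\sigma\,d\xi=\prod_j\norm{\phi_j}_s^2$.
\end{proof}

\section{Superposition of free solutions}
\label{section:3}
We now carry Lemma~\ref{theorem:free} over to solutions of the
inhomogeneous linear equation. Let $L=\p_t+p(\p)$, and let $I=[t_0,t_1]$
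be an interval of length $\abs{I}$. Define
\begin{gather*}
X^s(I)=\{u\in C(I;H^s):Lu\in L^1(I;H^s)\},\\
\norm{u}_{X^s(I)}=\norm{u(t_0)}_s+\int_I\norm{Lu(t)}_s\,dt.
\end{gather*}
Duhamel's formula
\begin{equation}
u(t)=S(t-t_0)u(t_0)+\int_{t_0}^tS(t-r)Lu(r)\,dr
\label{equation:duhamel}
\end{equation}
shows that $u\mapsto(u(t_0),Lu)$ is an isometry of $X^s(I)$ onto
$H^s\times L^1(I;H^s)$, so $X^s(I)$ is a Banach space. It also shows that
$\norm{u}_{X^s(I)}$ dominates $\sup_{t\in I}\norm{u(t)}_s$ and does not
increase when $I$ is replaced by a subinterval.

\begin{lemma}
\label{theorem:trilinear}
For $s>3/2$ there is a constant $C_s$ with the following property. If
$\abs{I}\leqslant1$ and $u_1,u_2,u_3\in X^s(I)$, then
$N(u_1,u_2,u_3)\in L^1(I;H^s)$ and
$$
\int_I\norm{N(u_1,u_2,u_3)(t)}_s\,dt
\leqslant C_s\abs{I}^{1/2}\prod_{j=1}^3\norm{u_j}_{X^s(I)}.
$$
\end{lemma}

\begin{proof}
After a translation in time, $t_0=0$. Let $\mu$ be the Lebesgue measure on
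$I$ plus the unit mass at $0$. Put $g_j(0)=u_j(0)$, and
$g_j(r)=S(-r)Lu_j(r)$ for $r>0$. Then \eqref{equation:duhamel} and the
definition of the norm read
$$
u_j(t)=\int_{[0,t]}S(t)g_j(r)\,d\mu(r),\qquad
\norm{u_j}_{X^s(I)}=\int_I\norm{g_j(r)}_s\,d\mu(r).
$$
By \eqref{equation:loss}, the three integrals may be taken outside $N$, as
integrals with values in $H^{s-1}$. Minkowski's inequality on the Fourier
side then gives, for $t\in I$,
\begin{multline*}
\norm{N(u_1,u_2,u_3)(t)}_s\\
\leqslant\int_{I^3}
\norm{N(S(t)g_1(r_1),S(t)g_2(r_2),S(t)g_3(r_3))}_s\,
d\mu(r_1)\,d\mu(r_2)\,d\mu(r_3).
\end{multline*}
For fixed $r_1,r_2,r_3$, the Schwarz inequality and
Lemma~\ref{theorem:free} bound the integral of this integrand over
$t\in I\subset[0,1]$ by $C_s\abs{I}^{1/2}\prod_j\norm{g_j(r_j)}_s$. The
lemma follows from Tonelli's theorem.
\end{proof}

\section{Contraction method}
\label{section:4}
It remains to deduce Theorem~\ref{theorem:main}. Reversing time replaces
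$p$ and $a_j$ by $-p$ and $-a_j$, which preserves the hypotheses, and
solutions on $[-T,0]$ and $[0,T]$ with the same value at $t=0$ join to a
solution on $[-T,T]$. So we need only consider $t\geqslant0$.

For $s>3/2$ and $M\geqslant0$, put $T_s(M)=(1+6C_sM^2)^{-2}$. We apply
Lemma~\ref{theorem:trilinear} to each term on the right of
$$
N(u,u,u)-N(v,v,v)=N(u-v,u,u)+N(v,u-v,u)+N(v,v,u-v).
$$
If $\abs{I}\leqslant T_s(M)$ and
$\norm{u}_{X^s(I)},\norm{v}_{X^s(I)}\leqslant M$, then
$3C_s\abs{I}^{1/2}M^2\leqslant1/2$, and hence
\begin{equation}
\int_I\norm{N(u,u,u)-N(v,v,v)}_s\,dt
\leqslant\frac12\norm{u-v}_{X^s(I)}.
\label{equation:half}
\end{equation}
If in addition $u$ and $v$ solve \eqref{equation:pde}, the left hand side
equals $\norm{u-v}_{X^s(I)}-\norm{u(t_0)-v(t_0)}_s$, so that
\begin{equation}
\norm{u-v}_{X^s(I)}\leqslant2\norm{u(t_0)-v(t_0)}_s.
\label{equation:lipschitz}
\end{equation}

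We begin with existence. Let $M=2\norm{u_0}_s$, $T=T_s(M)$ and $I=[0,T]$.
For $u\in X^s(I)$, define $\Psi u\in X^s(I)$ by
$$
(\Psi u)(0)=u_0,\qquad L\Psi u=N(u,u,u).
$$
On the closed ball $\norm{u}_{X^s(I)}\leqslant M$, the map $\Psi$ has
Lipschitz constant at most $1/2$ by \eqref{equation:half}. Since
$\norm{\Psi0}_{X^s(I)}=\norm{u_0}_s\leqslant M/2$, it maps this ball into
itself. Its fixed point belongs to $C([0,T];H^s)$ and solves
\eqref{equation:pde}--\eqref{equation:data}.

We turn to uniqueness, the only step that needs $s>5/2$. Let
$u,v\in C([0,T];H^s)$ be any two solutions with $u(0)=v(0)$. By
\eqref{equation:pde} and \eqref{equation:loss}, $Lu$ and $Lv$ belong to
$C([0,T];H^{s-1})$. Hence $u,v\in X^{s-1}([0,T])$; let $M'$ bound their
norms in this space. Divide $[0,T]$ into finitely many intervals of length
at most $T_{s-1}(M')$. Since $s-1>3/2$, the estimate
\eqref{equation:lipschitz} holds on each of them with $s-1$ in place of
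$s$. Applying it to these intervals in turn gives $u=v$ on $[0,T]$.
Theorem~\ref{theorem:main} is proved.\qed

\medskip
The existence argument works for every $s>3/2$ and every
$M\geqslant2\norm{u_0}_s$. By \eqref{equation:lipschitz}, the resulting
map $u_0\mapsto u$ is Lipschitz continuous from the ball
$\norm{u_0}_s\leqslant M/2$ to $C([0,T_s(M)];H^s)$.

\begin{thebibliography}{99}

\bibitem{bourgain}
J.~Bourgain,
\emph{Refinements of Strichartz' inequality and applications to 2D-NLS
with critical nonlinearity},
Internat. Math. Res. Notices (1998), no.~5, 253--283.

\bibitem{chihara}
H.~Chihara,
\emph{Third order semilinear dispersive equations related to deep water
waves},
arXiv:math/0404005.

\bibitem{cos}
S.~Correia, F.~Oliveira and J.~D.~Silva,
\emph{Sharp local well-posedness and nonlinear smoothing for dispersive
equations through frequency-restricted estimates},
arXiv:2302.03575.

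\bibitem{debouard}
A.~de~Bouard,
\emph{Analytic solutions to nonelliptic nonlinear Schr\"odinger
equations},
J. Differential Equations \textbf{104} (1993), 196--213.

\bibitem{dysthe}
K.~B.~Dysthe,
\emph{Note on a modification to the nonlinear Schr\"odinger equation for
application to deep water waves},
Proc. Roy. Soc. London Ser. A \textbf{369} (1979), 105--114.

\bibitem{gks}
R.~Grande, K.~M.~Kurianski and G.~Staffilani,
\emph{On the nonlinear Dysthe equation},
arXiv:2006.13392.

\bibitem{hogan}
S.~J.~Hogan,
\emph{The fourth-order evolution equation for deep-water
gravity-capillary waves},
Proc. Roy. Soc. London Ser. A \textbf{402} (1985), 359--372.

\bibitem{kpv}
C.~E.~Kenig, G.~Ponce and L.~Vega,
\emph{A bilinear estimate with applications to the KdV equation},
J. Amer. Math. Soc. \textbf{9} (1996), 573--603.

\bibitem{km}
S.~Klainerman and M.~Machedon,
\emph{Space-time estimates for null forms and the local existence
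theorem},
Comm. Pure Appl. Math. \textbf{46} (1993), 1221--1268.

\bibitem{ks}
H.~Koch and J.-C.~Saut,
\emph{Local smoothing and local solvability for third order dispersive
equations},
SIAM J. Math. Anal. \textbf{38} (2007), 1528--1541.

\bibitem{mps}
R.~Mosincat, D.~Pilod and J.-C.~Saut,
\emph{Global well-posedness and scattering for the Dysthe equation in
$L^2(\mathbb{R}^2)$},
arXiv:2007.01613.

\bibitem{tao}
T.~Tao,
\emph{Multilinear weighted convolution of $L^2$ functions, and
applications to nonlinear dispersive equations},
Amer. J. Math. \textbf{123} (2001), 839--908.

\bibitem{zhou}
Y.~Zhou,
\emph{Uniqueness of weak solution of the KdV equation},
Internat. Math. Res. Notices (1997), no.~6, 271--283.

\end{thebibliography}
\end{document}
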